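\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{cond}{Condition}
\newtheorem{assume}{Assumption}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\norms}[1]{\left\Vert#1\right\Vert_{\mathcal{A}}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{\bf A Sliding Proof of the Non-uniform Small-gain Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-uniform small-gain theorem of Tyukin, Steur, Nijmeijer and van Leeuwen provides a trapping region for a contracting system in feedback with a wandering, possibly unstable, one. Its known proof follows the output of the wandering system through infinitely many levels and bounds the passage times by induction. We give a shorter proof of the full theorem that needs neither the passage times nor this induction. The hypotheses define a positive decreasing curve. We delay the curve until it touches the output from above, and a single open-loop estimate then shows that the output stays above the undelayed curve. For exponential contraction without overshoot, the same argument improves the original small-gain constant from $1/16$ to $1/8$.
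\end{abstract}

{\bf Keywords:} small-gain theorems, weakly attracting sets, comparison principle, sliding method

\section{Notation}

We write $\Real_+=[0,\infty)$. The class $\mathcal{K}$ consists of the strictly increasing functions $\Real_+\to\Real_+$ that vanish at zero, and $\mathcal{K}_\infty$ of its unbounded members. As usual, $\beta\in\mathcal{KL}$ means that each $\beta(\cdot,t)$ is in $\mathcal{K}$ and each $\beta(s,\cdot)$ is non-increasing and tends to zero. The distance from a point $\bfx$ to a set $\mathcal{A}$ is $\norms{\bfx}$, and $\|y\|_{\infty,[s,t]}$ is the supremum of $|y|$ over $[s,t]$.

\section{Introduction}

An invariant set can attract a set of initial states of positive measure without being Lyapunov stable \cite{Milnor}. This happens in search and adaptation schemes, where a stable subsystem $\mathcal{S}_a$ produces an error and a second subsystem $\mathcal{S}_w$ keeps moving for as long as the error persists. Classical small-gain theorems \cite{Zames}, \cite{JTP} require both parts to be stable, so they do not cover such loops.

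Tyukin, Steur, Nijmeijer and van Leeuwen \cite[Theorem 1]{TSNL} found conditions under which these loops have a trapping region. Their result underlies the adaptive observers of \cite{Observers}, \cite{TRN}. Its proof records the times at which the output $y$ of $\mathcal{S}_w$ reaches a sequence of levels tending to zero, and shows by induction that each passage is slow. The variant in \cite{TRN} is proved in the same way. A different approach, by forward invariant sets, is due to Gorban, Tyukin, Steur and Nijmeijer \cite{GTSN}. It requires differential equations and a Lyapunov-like function, whereas the theorem of \cite{TSNL} assumes only inequalities along trajectories. We know of no other proof of that theorem.

The difficulty lies in the sign of the feedback. We want a \emph{lower} bound on $y$. To control the speed at which $y$ falls, however, we need an \emph{upper} bound on $y$, because $y$ is the input that drives $\mathcal{S}_a$. A barrier placed under $y$ provides no such bound.

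We therefore let one curve play both roles. Take a positive decreasing curve $w$ and delay it just enough to lie above $y$ on a given interval $[0,T]$. The delayed curve bounds the input of $\mathcal{S}_a$ on the whole interval, and the small-gain conditions then say that $y$ falls no faster than this curve. Since the two graphs touch, $y$ cannot end up below the delayed curve, which lies above $w$. Thus $y(T)\geq w(T)>0$.

Translating a function up to first contact is the idea of the sliding method for elliptic equations; see Berestycki and Nirenberg \cite{BN}. Comparison with a positive solution of an inequality is also familiar from the oscillation theory of delay equations \cite{GL}. Our contribution is to apply these ideas to the present loop. No result from the literature is used in the proofs.

Section 3 describes the interconnection, and Section 4 states the comparison lemma and the theorem. Section 5 compares the argument with earlier ones, Section 6 gives an example, and Section 7 concludes. The proofs are in the Appendix.

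\section{Problem Formulation}

We use the setting of \cite{TSNL}, with the initial time moved to zero. Let $\bfx(t)$ and $\bfz(t)$, $t\geq0$, be the states of $\mathcal{S}_a$ and $\mathcal{S}_w$ along a trajectory of the interconnection. Given a compact set $\mathcal{A}$ and a real output function $h$, put
\[
r(t)=\norms{\bfx(t)},\qquad y(t)=h(\bfz(t)),\qquad r_0=r(0),\qquad h_0=y(0).
\]
The function $r$ is measurable and locally bounded. The input of $\mathcal{S}_a$ is $y$, and the input of $\mathcal{S}_w$ is $r$.

\begin{assume}[Contracting part]\label{as:a}
There are $\beta\in\mathcal{KL}$ and $c>0$ such that
\begin{equation}\label{eq:a}
r(t)\leq\beta(r(s),t-s)+c\,\|y\|_{\infty,[s,t]},\qquad 0\leq s\leq t.
\end{equation}
\end{assume}

\begin{assume}[Wandering part]\label{as:w}
There are $\gamma_0,\gamma_1\in\mathcal{K}_\infty$ such that
\begin{equation}\label{eq:w}
\int_s^t\gamma_1(r(u))\,du\leq y(s)-y(t)\leq\int_s^t\gamma_0(r(u))\,du,\qquad 0\leq s\leq t.
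\end{equation}
\end{assume}

In particular, $y$ is continuous and non-increasing. We also have functions $\gamma_{0,1},\gamma_{0,2}:\Real_+\to\Real_+$ with
\begin{equation}\label{eq:factor}
\gamma_0(ab)\leq\gamma_{0,1}(a)\,\gamma_{0,2}(b),\qquad a,b\in[0,M].
\end{equation}
In \cite{TSNL} such a pair is assumed to exist for every $M$. As there, $M$ is understood to cover the arguments that occur in the theorem; that is, $M\geq\max\{1,K\}$, with $K$ defined in (\ref{eq:K}) below.

The problem is to find initial states from which the trajectory converges into
\[
\Omega_a=\{(\bfx,\bfz)\ |\ \norms{\bfx}\leq c\,h_0,\ \ 0\leq h(\bfz)\leq h_0\}.
\]
By (\ref{eq:a}), it is enough to keep $y$ non-negative.

\section{Main Results}

\subsection{Comparison with a delayed profile}

\begin{defn}
Let $h_0>0$. A \emph{profile} is a continuous function $w:\Real\to(0,h_0]$ that equals $h_0$ on $(-\infty,0]$ and decreases strictly to zero on $\Real_+$.
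\end{defn}

\begin{lem}[Sliding lemma]\label{lem:slide}
Let $w$ be a profile, and let $y:\Real_+\to(-\infty,h_0]$ be continuous with $y(0)=h_0$. Suppose that, whenever $0\leq d\leq T$ and
\begin{equation}\label{eq:under}
0<y(t)\leq w(t-d)\qquad\text{for all } t\in[0,T],
\end{equation}
we also have
\begin{equation}\label{eq:slower}
y(t)-y(T)\leq w(t-d)-w(T-d)\qquad\text{for all } t\in[d,T].
\end{equation}
Then $y(t)\geq w(t)$ for all $t\geq0$.
\end{lem}

The lemma opens the feedback loop. To apply it, we treat $y$ as an input with the known bound (\ref{eq:under}) and estimate the response of $\mathcal{S}_a$.

\subsection{The trapping region}

The hypotheses of \cite{TSNL} involve three sequences: levels $\sigma_n$, contraction factors $\xi_n\geq0$, and durations $\tau_n>0$, where $n=0,1,\dots$

\begin{cond}[Levels]\label{c:1}
The sequence $\sigma_n$ decreases strictly from $\sigma_0=1$ to zero.
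\end{cond}

\begin{cond}[Contraction over one step]\label{c:2}
$\beta(s,t)\leq\xi_n\beta(s,0)$ for all $s\geq0$ and $t\geq\tau_n$.
\end{cond}

For each $n$ set $\phi_{n,0}=\upsilon_{n,0}=\beta(\cdot,0)$, and for $j=1,\dots,n$ set
\begin{equation}\label{eq:phi}
\phi_{n,j}(s)=\phi_{n,j-1}\bigl(\rho_{n,j}(\xi_{n-j}\beta(s,0))\bigr),\qquad
\upsilon_{n,j}(s)=\phi_{n,j-1}\bigl(\tilde\rho_{n,j}(s)\bigr),
\end{equation}
where $\rho_{n,j},\tilde\rho_{n,j}\in\mathcal{K}$ satisfy
\begin{equation}\label{eq:rho}
\phi_{n,j-1}(a+b)\leq\phi_{n,j-1}(\rho_{n,j}(a))+\phi_{n,j-1}(\tilde\rho_{n,j}(b)),\qquad a,b\geq0.
\end{equation}
All these functions are non-negative and non-decreasing. They are the families $\Phi$ and $\Upsilon$ of \cite{TSNL}, where the first index is left implicit.

\begin{cond}[Contraction over many steps]\label{c:3}
There are bounds $B_1=B_1(r_0)$ and $B_2=B_2(|h_0|,c)$ such that, for all $n$,
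\[
\phi_{n,n}(r_0)\leq B_1\sigma_n,\qquad
\sum_{j=0}^n\upsilon_{n,j}(c|h_0|\sigma_{n-j})\leq B_2\sigma_n.
\]
\end{cond}

We abbreviate
\begin{equation}\label{eq:K}
K=B_1+B_2+c|h_0|.
\end{equation}

\begin{thm}[Non-uniform small-gain theorem \cite{TSNL}]\label{thm:main}
Let Assumptions \ref{as:a}, \ref{as:w}, inequality (\ref{eq:factor}) and Conditions \ref{c:1}--\ref{c:3} hold. Suppose that

1) for some $\Delta_0>0$,
\begin{equation}\label{eq:h1}
\frac{\sigma_n-\sigma_{n+1}}{\tau_n\,\gamma_{0,1}(\sigma_n)}\geq\Delta_0\qquad\text{for all } n;
\end{equation}

2) the initial state lies in the set $\Omega_\gamma$ defined by
\begin{equation}\label{eq:h2}
\gamma_{0,2}(K)\leq h_0\Delta_0;
\end{equation}

3) $\sum_{n=0}^\infty\tau_n=\infty$.

\noindent Then the trajectory converges into $\Omega_a$:
\[
0\leq y(t)\leq h_0\quad\text{for all } t\geq0,\qquad \limsup_{t\to\infty}r(t)\leq c\,h_0.
\]
\end{thm}

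Inequality (\ref{eq:h2}) excludes $h_0<0$, and the construction in \cite{TSNL} takes $h_0>0$. The boundary case $h_0=0$, which is not treated there, is settled in a remark after the proof.

\subsection{Exponentially contracting systems}

Other profiles give other conditions. With an exponential profile the three sequences are not needed.

\begin{cor}\label{cor:exp}
Let Assumptions \ref{as:a}, \ref{as:w} hold with $\beta(s,t)=D_\beta s e^{-\lambda t}$ and $\gamma_0(s)\leq Ds$, where $D_\beta\geq1$ and $\lambda,D>0$. Suppose that $\mu,\tau>0$ satisfy
\begin{equation}\label{eq:exp}
Dc\leq\mu\left(e^{-\mu\tau}-D_\beta e^{-\lambda\tau}\right).
\end{equation}
Then every trajectory with $h_0>0$ and
\begin{equation}\label{eq:cone}
D_\beta r_0\leq\left(\mu/D-ce^{\mu\tau}\right)h_0
\end{equation}
satisfies $y(t)\geq h_0e^{-\mu t}$ and converges into $\Omega_a$.
\end{cor}

The coefficient of $h_0$ in (\ref{eq:cone}) is positive by (\ref{eq:exp}). For $D_\beta=1$, choose $\mu=2\lambda/5$ and $\tau=3/(2\lambda)$. The right side of (\ref{eq:exp}) is then $\frac25(e^{-3/5}-e^{-3/2})\lambda>0.13\lambda$. Hence $Dc/\lambda\leq1/8$ suffices, in place of the condition $Dc/\lambda\leq1/16$ of \cite[Section 5.1]{TSNL}.

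\section{Discussion}

\subsection{Relation to the original proof}

The proof in \cite{TSNL} first separates the trajectories that reach every level $\sigma_nh_0$ from those that do not. For the former it introduces the hitting times and derives a lower bound for each passage time in terms of the state at its start. That state depends on all earlier passage times. The two estimates must therefore be advanced together, by an induction with a separate base case.

None of these steps occurs here. The only fact about the closed loop that we use is that one continuous function, the lag of $y$ behind $w$, attains its maximum on $[0,T]$. The contracting system is then sampled on a prescribed grid, so the lengths of the steps are known in advance.

We retain from \cite{TSNL} the iteration of (\ref{eq:a}) through the functions (\ref{eq:phi}), since Condition \ref{c:3} is stated in those terms. It appears below as one telescoping sum. At the nodes of $w$, our bound $y\geq w$ is also implicit in the passage-time estimates of \cite{TSNL}.

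The new argument uses less as well. It applies (\ref{eq:factor}) only with $b=K$, so it does not need the monotonicity of $\gamma_{0,2}$ invoked in the original proof. For $h_0>0$ it does not need monotonicity of $y$ either: the left inequality in (\ref{eq:w}) can be replaced by continuity of $y$ and the bound $y\leq h_0$.

\subsection{Relation to classical small-gain conditions}

In forward time $\mathcal{S}_w$ acts as an integrator and has no finite gain. Inequality (\ref{eq:slower}) reads it backwards from $T$. An input under a delayed profile passes through $\mathcal{S}_a$, the response is integrated over $[t,T]$, and the result must fit under the same delayed profile. In this sense the loop has gain at most one. A classical argument compares a signal with multiples of a fixed bound. Here we compare it with time shifts, which remain available when $\beta$ and $\gamma_0$ are nonlinear.

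\section{Example}

Lemma \ref{lem:slide} accepts any estimate of the response of $\mathcal{S}_a$, not only (\ref{eq:a}). Take the test system of \cite[Section 5.1]{TSNL},
\[
\dot x_1=-\lambda x_1+c_1x_2,\qquad \dot x_2=-c_2|x_1|,\qquad \lambda,c_1,c_2>0,
\]
with $r=|x_1|$ and $y=x_2$. Let $w(t)=h_0e^{-\lambda t/2}$ for $t\geq0$, put $Q=2c_1/\lambda$, and suppose that $h_0>0$ and $r_0\leq Qh_0$. Under (\ref{eq:under}) we have $0<y(s)\leq e^{\lambda(t-s)/2}w(t-d)$ for $0\leq s\leq t\leq T$. Variation of constants gives
\[
r(t)\leq Qh_0e^{-\lambda t}+Q\left(1-e^{-\lambda t/2}\right)w(t-d)\leq Qw(t-d).
\]
So (\ref{eq:slower}) holds if $c_2Q\leq\lambda/2$, that is, if $c_1c_2/\lambda^2\leq1/4$, and then $x_2$ stays positive. The same constant and the same cone of initial states follow from the Lyapunov-like conditions of \cite[Lemma 1]{GTSN}.

\section{Conclusion}

The non-uniform small-gain theorem follows from a comparison of the wandering output with delayed copies of one curve. Its first two hypotheses say that the curve falls at least as fast as an output lying under it can fall. The third says that the curve never reaches zero.

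\section{Appendix}

\noindent{\it Proof of Lemma \ref{lem:slide}.}
Let $T$ be such that $y>0$ on $[0,T]$, and let $w^{-1}:(0,h_0]\to\Real_+$ be the inverse of $w|_{\Real_+}$. The lag
\[
\ell(t)=t-w^{-1}(y(t))
\]
is continuous on $[0,T]$. Let $d=\ell(t^*)$ be its maximum, so that $0=\ell(0)\leq d\leq t^*$. Then
\[
y(t)=w(t-\ell(t))\leq w(t-d)\quad\text{on } [0,T],\qquad\text{with equality at } t^*.
\]
Thus (\ref{eq:under}) holds, and (\ref{eq:slower}) at $t=t^*$ reads $y(T)\geq w(T-d)$. Hence $y(T)\geq w(T)$. So $y\geq w$ for as long as $y$ is positive. Since $w>0$ and both functions are continuous, $y$ has no first zero.
\done

\noindent{\it Proof of Theorem \ref{thm:main}.}
Let $h_0>0$. Put $s_0=0$ and $s_{n+1}=s_n+\tau_n$, and let $w$ be piecewise linear with nodes $w(s_n)=\sigma_nh_0$. By Condition \ref{c:1} and hypothesis 3), this defines a profile. By (\ref{eq:factor}), (\ref{eq:h2}) and (\ref{eq:h1}),
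\begin{equation}\label{eq:slope}
\gamma_0(K\sigma_n)\leq\gamma_{0,1}(\sigma_n)\,h_0\Delta_0\leq\frac{(\sigma_n-\sigma_{n+1})h_0}{\tau_n}=-\dot w\qquad\text{on } (s_n,s_{n+1}).
\end{equation}

Assume (\ref{eq:under}), and take $t\in[d,T]$ with $t-d\in(s_n,s_{n+1})$. Consider the grid $p_0=0$, $p_k=d+s_k$ for $1\leq k\leq n$. Its steps satisfy $p_{k+1}-p_k\geq\tau_k$, and $0<y\leq\sigma_kh_0$ on $[p_k,T]$. So (\ref{eq:a}) and Condition \ref{c:2} give
\[
r(p_{k+1})\leq\xi_k\beta(r(p_k),0)+ch_0\sigma_k,\qquad 0\leq k<n.
\]
Take $k=n-j$ and apply $\phi_{n,j-1}$. By (\ref{eq:rho}) and (\ref{eq:phi}),
\[
\phi_{n,j-1}(r(p_{n-j+1}))-\phi_{n,j}(r(p_{n-j}))\leq\upsilon_{n,j}(ch_0\sigma_{n-j}),\qquad 1\leq j\leq n.
\]
The sum over $j$ telescopes, and Condition \ref{c:3} yields $\beta(r(p_n),0)\leq(B_1+B_2)\sigma_n$. (For $n=0$ the sum is empty.) Now (\ref{eq:a}) on $[p_n,t]$ gives $r(t)\leq K\sigma_n$, and hence, by (\ref{eq:slope}),
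\[
\gamma_0(r(t))\leq-\dot w(t-d).
\]
This holds for all but finitely many $t\in[d,T]$. Integrating it and using (\ref{eq:w}), we obtain (\ref{eq:slower}).

Lemma \ref{lem:slide} therefore gives $0<w\leq y\leq h_0$ on $\Real_+$. Finally, (\ref{eq:a}) gives $r(t)\leq\beta(r_0,t)+ch_0$, and $\beta(r_0,t)\to0$.
\done

\noindent{\it Remark (the boundary case $h_0=0$).}
In this case $r$ and $y$ vanish identically, by the argument of Osgood's uniqueness test \cite{Osgood}. Indeed, (\ref{eq:h2}) and (\ref{eq:factor}) give $\gamma_0(K)\leq\gamma_{0,1}(1)\gamma_{0,2}(K)=0$. Hence $\beta(r_0,0)\leq B_1\leq K=0$, and (\ref{eq:a}) becomes $r(t)\leq c|y(t)|$. If $y\not\equiv0$, choose $\varepsilon\in(0,1/c]$ and times $u_0>u_1>\dots>0$ with $y(u_n)=-\varepsilon\sigma_n$. By (\ref{eq:w}) and (\ref{eq:factor}),
\[
\varepsilon(\sigma_n-\sigma_{n+1})\leq(u_n-u_{n+1})\,\gamma_{0,1}(\sigma_n)\,\gamma_{0,2}(c\varepsilon).
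\]
With (\ref{eq:h1}) this gives $\varepsilon\Delta_0\sum_n\tau_n\leq u_0\,\gamma_{0,2}(c\varepsilon)$, contrary to hypothesis 3).
\done

\noindent{\it Proof of Corollary \ref{cor:exp}.}
Let $w(t)=h_0e^{-\mu t}$ for $t\geq0$, and put $Q=\mu/D$. Note that (\ref{eq:exp}) forces $\mu<\lambda$. Assuming (\ref{eq:under}), we claim that $r(t)\leq Qw(t-d)$ on $[0,T]$. For $t\leq\tau$, inequalities (\ref{eq:a}) and (\ref{eq:cone}) give
\[
r(t)\leq\left(D_\beta r_0+ce^{\mu\tau}h_0\right)e^{-\mu t}\leq Qw(t)\leq Qw(t-d).
\]
If the claim holds at $t-\tau\geq0$, then (\ref{eq:a}) on $[t-\tau,t]$ and (\ref{eq:exp}) give
\[
r(t)\leq\left(D_\beta e^{-\lambda\tau}Q+c\right)w(t-\tau-d)\leq Qe^{-\mu\tau}w(t-\tau-d)\leq Qw(t-d).
\]
This proves the claim. Thus $\gamma_0(r(t))\leq\mu w(t-d)=-\dot w(t-d)$ for $d<t\leq T$, and we conclude as in the proof of Theorem \ref{thm:main}.
\done

\begin{thebibliography}{99}

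\bibitem{BN} H.~Berestycki and L.~Nirenberg. On the method of moving planes and the sliding method. {\it Bol. Soc. Brasil. Mat.}, 22:1--37, 1991.

\bibitem{GTSN} A.~Gorban, I.~Tyukin, E.~Steur, and H.~Nijmeijer. Lyapunov-like conditions of forward invariance and boundedness for a class of unstable systems. {\it SIAM J. Control Optim.}, 51, 2013. arXiv:0901.3577.

\bibitem{GL} I.~Gy\H{o}ri and G.~Ladas. {\it Oscillation Theory of Delay Differential Equations with Applications}. Clarendon Press, Oxford, 1991.

\bibitem{JTP} Z.-P.~Jiang, A.~R.~Teel, and L.~Praly. Small-gain theorem for ISS systems and applications. {\it Math. Control Signals Systems}, 7:95--120, 1994.

\bibitem{Milnor} J.~Milnor. On the concept of attractor. {\it Comm. Math. Phys.}, 99:177--195, 1985.

\bibitem{Osgood} W.~F.~Osgood. Beweis der Existenz einer L\"osung der Differentialgleichung $dy/dx=f(x,y)$ ohne Hinzunahme der Cauchy-Lipschitz'schen Bedingung. {\it Monatsh. Math. Phys.}, 9:331--345, 1898.

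\bibitem{TRN} I.~Tyukin, P.~Rogachev, and H.~Nijmeijer. Adaptive observers for nonlinearly parameterized systems subjected to parametric constraints. arXiv:1412.5379, 2014.

\bibitem{TSNL} I.~Tyukin, E.~Steur, H.~Nijmeijer, and C.~van Leeuwen. Nonuniform small-gain theorems for systems with unstable invariant sets. {\it SIAM J. Control Optim.}, 47:849--882, 2008. Numbering refers to arXiv:math/0612381, December 2006.

\bibitem{Observers} I.~Tyukin, E.~Steur, H.~Nijmeijer, and C.~van Leeuwen. Adaptive observers and parameter estimation for a class of systems nonlinear in the parameters. {\it Automatica}, 49, 2013. arXiv:0903.2361.

\bibitem{Zames} G.~Zames. On the input-output stability of time-varying nonlinear feedback systems, Part I. {\it IEEE Trans. Automat. Control}, 11:228--238, 1966.

\end{thebibliography}

\end{document}
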